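\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\DS}{\mathsf{DS}(n,r)}
\newcommand{\HDS}{\mathrm{HDS}_r}
\newcommand{\RE}{{\mathbb R}}
\newcommand{\EX}{{\mathbb E}}
\newcommand{\av}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\noi}{\noindent}
\newcommand{\pf}{\noindent{\em Proof }}

\begin{document}

\title{\bf\large Boxes in the Polytope of Hypergraph Degree Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize
A sequence of length $n$ is $r$-graphical if it is the degree sequence of a
simple $r$-uniform hypergraph. For $r\geq 3$, recognizing such sequences is
NP-complete. Put $N=\binom{n-1}{r-1}$ and restrict the degrees to the
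interval $[c_1N,c_2N]$. For $r=3$, Logsdon, Maheshwari, Mikl\'os and Zhang
found a critical value of $c_1$ above which the restricted problem is trivial
and below which it is NP-complete. In this paper we determine the complexity
for every $r$, and also at the critical value itself.

Let $T_j(\alpha)$ be the probability of at least $j$ successes in $r$
independent trials with success probability $\alpha$, and let
$\Gamma_r(c)=\max_{1\leq j<r}T_{j+1}(T_j^{-1}(c))$. Using block averaging and a majorization
lemma of Bhattacharya, Sivasubramanian and Srinivasan, we prove the
following.

\noi (i) An explicit list of $O(rn)$ inequalities decides whether a box
$[\delta,\Delta]^n$ lies in the polytope of $r$-graphical sequences. If it
does, all its integral points with sum divisible by $r$ are $r$-graphical.

\noi (ii) For $r\geq 3$ the restricted problem is in P if
$c_1\geq\Gamma_r(c_2)$, and is NP-complete otherwise.

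\noi (iii) The transition takes place within distance $n^{-1+\varepsilon}$ of
$\Gamma_r(c_2)$, for every $\varepsilon>0$.

We also find the asymptotic width of the tractable interval for large $r$, and
the sharp constant in the corresponding transition for sparse sequences.
}
\end{abstract}

\newpage
\section{Introduction}

The theorem of Erd\H{o}s and Gallai decides which sequences are degree
sequences of simple graphs. Whether there is a similarly efficient criterion
for uniform hypergraphs was asked by Colbourn, Kocay and Stinson
{\bf\cite{cks}}. Deza, Levin, Meesum and Onn {\bf\cite{dlmo}} showed that
the problem is NP-complete, already for edges of size three. On the other
hand, a sequence whose entries are close enough to each other can be realized
as soon as its sum is right. In this paper we find where one behavior ends and
the other begins.

Let $n\geq r\geq 2$ and write $[n]=\{1,\ldots,n\}$. An {\em $r$-graph} $H$ is
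a set of $r$-subsets of $[n]$, called its edges. Its degree sequence is
$d_H=\sum_{S\in H}\chi_S$, where $\chi_S$ is the characteristic vector of $S$.
Sequences of the form $d_H$ are {\em $r$-graphical}. An integral sequence is
{\em admissible} if its sum is divisible by $r$. Throughout,
$$N=\binom{n-1}{r-1}$$
is the largest possible degree. The convex hull of the $r$-graphical sequences
is denoted $\DS$; this polytope was studied by Bhanu Murthy and Srinivasan
{\bf\cite{bs}}. For graphs, every admissible point of the polytope is
graphical. Liu {\bf\cite{l}} showed that this fails for $r\geq 3$.

Given bounds $\delta$ and $\Delta$, which may depend on $n$, let
$\HDS(\delta,\Delta)$ be the problem of deciding whether a given integral
sequence in the {\em box} $[\delta,\Delta]^n$ is $r$-graphical. We regard $r$
as fixed, so the problem is in NP. Li and Mikl\'os {\bf\cite{lm}} showed that
for $r=3$ there are boxes of side proportional to $N$ in which all admissible
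sequences are realizable. Logsdon, Maheshwari, Mikl\'os and Zhang
{\bf\cite{lmmz}} then proved the following dichotomy.

\begin{thm}\label{old}
Let $r=3$ and $0<c_2<1$. There is a number $c_1^*$ with these properties. If
$c_1^*<c_1\leq c_2$ and $n$ is large, every admissible sequence in
$[c_1N,c_2N]^n$ is $3$-graphical. If $0<c_1<c_1^*$, then
$\mathrm{HDS}_3(c_1N,c_2N)$ is NP-complete.
\end{thm}

They also raised the question for larger $r$, and proved that an interval of
the first kind must shrink to a point as $r\to\infty$. To our knowledge the
dichotomy has remained open for every $r\geq 4$, and the case $c_1=c_1^*$ has
remained open even for $r=3$. We settle both questions.

Our starting point is an exact criterion. For $0\leq k\leq n$ and
$1\leq j\leq r-1$ put
$$E_j(n,k)=\sum_{i>j}(i-j)\binom{k}{i}\binom{n-k}{r-i},$$
and consider the inequality
$$I(k,j):\qquad (r-j)\,k\Delta-j\,(n-k)\delta\;\leq\;r\,E_j(n,k).$$

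\begin{thm}\label{box}
Let $0\leq\delta\leq\Delta\leq N$ be integers.

\noi (i) $[\delta,\Delta]^n\subseteq\DS$ if and only if $I(k,j)$ holds for all
$0\leq k\leq n$ and $1\leq j\leq r-1$.

\noi (ii) If these inequalities hold, every admissible sequence in
$[\delta,\Delta]^n$ is $r$-graphical. The converse is true when $r$ divides
$\delta$ and $\Delta$.
\end{thm}

For $r=2$ the inequalities read $k(\Delta+\delta+1-k)\leq n\delta$, and we
recover the sufficient condition $(\Delta+\delta+1)^2\leq 4n\delta$ of
Zverovich and Zverovich {\bf\cite{zz}}.

For $1\leq j\leq r$ define
$$T_j(\alpha)=\sum_{i\geq j}\binom{r}{i}\alpha^i(1-\alpha)^{r-i}.$$
Each $T_j$ is an increasing bijection of $[0,1]$. For $0<c<1$ put
$$\Gamma_r(c)=\max_{1\leq j\leq r-1}T_{j+1}\bigl(T_j^{-1}(c)\bigr).$$
This is a continuous increasing function, and $0<\Gamma_r(c)<c$. Our main
theorem says that it is the threshold.

\begin{thm}\label{main}
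Let $r\geq 3$, $0<c_2<1$ and $0\leq c_1\leq c_2$.

\noi (i) If $c_1>\Gamma_r(c_2)$ and $n$ is large, every admissible sequence in
$[c_1N,c_2N]^n$ is $r$-graphical.

\noi (ii) If $c_1=\Gamma_r(c_2)$, then $\HDS(c_1N,c_2N)$ is solvable in
polynomial time.

\noi (iii) If $c_1<\Gamma_r(c_2)$, then $\HDS(c_1N,c_2N)$ is NP-complete.
\end{thm}

For example, let $r=3$ and $c_1+c_2=1$. The critical value is then
$c_1=\alpha^3=0.2780\ldots$, where $\alpha\in(0,1)$ solves
$3\alpha^2-\alpha^3=1$. We shall prove a finer statement, in which the lower
bound is allowed to approach the threshold as $n$ grows.

\begin{thm}\label{window}
Let $r\geq 3$, $0<c<1$ and $\Gamma=\Gamma_r(c)$.

\noi (i) For every $n$, all admissible sequences with entries between
$\bigl(\Gamma+\frac{r(r-1)}{n-1}\bigr)N$ and $cN$ are $r$-graphical.

\noi (ii) For every constant $C\geq 0$, the problem
$\HDS((\Gamma-C/n)N,\,cN)$ is solvable in polynomial time.

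\noi (iii) If $c$ is rational and $0<\varepsilon<1$, the problem
$\HDS((\Gamma-n^{\varepsilon-1})N,\,cN)$ is NP-complete.
\end{thm}

Theorem \ref{main} is a consequence. Parts (i) and (ii) carry over directly.
For part (iii), choose a rational $c<c_2$ with $\Gamma_r(c)>c_1$. We do not
know the complexity between the ranges (ii) and (iii) of Theorem
\ref{window}, for instance when the lower bound is
$(\Gamma-(\log n)/n)N$.

The formula for $\Gamma_r$ also gives the exact rate at which the tractable
interval shrinks. Let $\varphi$ and $\Phi$ be the standard normal density and
distribution function.

\begin{cor}\label{width}
Fix $0<c<1$. As $r\to\infty$,
$$c-\Gamma_r(c)=\frac{2\varphi(\Phi^{-1}(c))+o(1)}{\sqrt r}.$$
\end{cor}

Sparse sequences were considered by Mikl\'os, Ruszink\'o and Zavalnij
{\bf\cite{mrz}}. They showed, for every $r$, that if the largest degree has
order $n^a$ with $a<r-1$, then the transition occurs when the least degree has
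exponent $ar/(r-1)-1$. Our method supplies the constant.

\begin{thm}\label{sparse}
Let $r\geq 3$, let $a$ be rational with $(r-1)/r<a<r-1$, and let
$0<\varepsilon<1$. Put
$$\delta^*=\frac{((r-1)!)^{1/(r-1)}}{n}\left(\frac{n^a}{r}\right)^{r/(r-1)}.$$
For large $n$, every admissible sequence in $[(1+\varepsilon)\delta^*,n^a]^n$
is $r$-graphical. The problem $\HDS((1-\varepsilon)\delta^*,n^a)$ is
NP-complete.
\end{thm}

Our averaging resembles that in the paper of Bhattacharya, Sivasubramanian and
Srinivasan {\bf\cite{bss}} on the polytope of degree partitions of graphs.
They optimize a linear function over sorted degree sequences by repeatedly
averaging the weights over ascending runs, the point being that an optimal
sequence is constant on each run. We apply block averaging on both sides of the
duality. Applied to weights, it reduces the unknown facet structure of $\DS$
to the inequalities $I(k,j)$. Applied to degrees, and combined with their
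majorization lemma for $r$-graphs, it shows that one only has to realize the
right degree sums on a few blocks of vertices. Two further ideas are borrowed.
The reduction to sequences with a single intermediate degree appears, for
$r=3$, in {\bf\cite{lm,lmmz}}. The device of encoding a partition problem in
a face of $\DS$ is due to {\bf\cite{dlmo}}, and {\bf\cite{lmmz}} embeds such
hard instances in dense sequences.

Section 2 recalls what we need about majorization. Section 3 develops the
averaging and proves Theorem \ref{box}. In Section 4 we pass to the limit and
obtain Theorem \ref{window}(i) and Corollary \ref{width}. Parts (iii) and (ii)
of Theorem \ref{window} occupy Sections 5 and 6, and Section 7 treats sparse
boxes.

\section{Majorization and $r$-graphs}

For a vector $x$ and a set of indices $X$, write $x(X)=\sum_{i\in X}x_i$. We
write $x\succeq y$, and say that $x$ {\em majorizes} $y$, if the two vectors
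have the same sum and, for each $i$, the $i$ largest entries of $x$ have sum
at least that of the $i$ largest entries of $y$.

Muirhead's lemma (see {\bf\cite{mo}}) states that if $x\succeq y$ are
integral, then $x$ can be turned into a permutation of $y$ by steps of the
following kind: where $x_u\geq x_v+2$, move one unit from $u$ to $v$. The next
result is Lemma 6.2 of {\bf\cite{bss}}, localized to a set of vertices.

\begin{lemma}\label{transfer}
Let $H$ be an $r$-graph and $X\subseteq[n]$. Let $d$ be an integral sequence
that agrees with $d_H$ outside $X$ and satisfies $d_H|_X\succeq d|_X$. Then
$d=d_{H'}$ for an $r$-graph $H'$ such that the multisets
$\{S\setminus X:S\in H\}$ and $\{S\setminus X:S\in H'\}$ coincide. In
particular, an integral sequence majorized by an $r$-graphical sequence is
$r$-graphical.
\end{lemma}
\pf Suppose $u,v\in X$ and $u$ has larger degree than $v$. More edges contain
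$u$ without $v$ than $v$ without $u$. So there is an edge $S$ with $u\in S$
and $v\notin S$ such that $(S\setminus\{u\})\cup\{v\}$ is not an edge.
Exchanging these two sets moves one unit of degree from $u$ to $v$ and
preserves $S\setminus X$. Apply Muirhead's lemma on $X$, and finish by
permuting $X$. $\Box$

\section{Averaging over runs and boxes in $\DS$}

The polytope $\DS$ consists of the vectors $\sum_Sy_S\chi_S$ with
$0\leq y_S\leq 1$, the sum being over all $r$-subsets of $[n]$. Hence the
maximum of $\ip{w}{x}$ over $x\in\DS$ is
$$h(w)=\sum_S w(S)_+,\qquad\mbox{where }t_+=\max(t,0).$$
The function $h$ is convex and invariant under permutations. An $r$-graph $H$
satisfies $\ip{w}{d_H}=h(w)$ exactly when it contains all sets of positive
weight and no set of negative weight.

Given a partition of $[n]$ into blocks, the {\em block average} $\bar x$ of a
vector $x$ replaces each entry by the mean over its block. Since $\bar x$ is a
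convex combination of permutations of $x$, we have
\begin{equation}\label{avg}
h(\bar x)\leq h(x)\qquad\mbox{and}\qquad x\succeq\bar x .
\end{equation}
Following {\bf\cite{bss}}, let $\av(w)$ be the block average of $w$ over its
ascending runs, that is, over the maximal intervals on which $w$ is weakly
increasing. Unless $\av(w)$ is weakly decreasing, it has fewer runs than $w$.
So $\av^{n-1}(w)$ is weakly decreasing.

\begin{lemma}\label{runs}
A weakly decreasing vector $x$ lies in $\DS$ if and only if
$\ip{w}{x}\leq h(w)$ for all weakly decreasing $w$ that are constant on every
interval on which $x$ is constant.
\end{lemma}
\pf The condition is necessary by the definition of $h$. Conversely, if
$x\notin\DS$, there is a $w$ with $\ip{w}{x}>h(w)$. Averaging $w$ over the
intervals of constancy of $x$ leaves $\ip{w}{x}$ unchanged and, by
(\ref{avg}), does not increase $h(w)$.

Now apply $\av$ repeatedly. On an ascending run, $w$ weakly increases while
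$x$ weakly decreases, so Chebyshev's sum inequality gives
$\ip{\av(w)}{x}\geq\ip{w}{x}$. Also $h(\av(w))\leq h(w)$, and equal adjacent
entries remain equal. We end with a violated inequality of the stated form.
$\Box$

\vskip 1ex
Fix integers $0\leq\delta\leq\Delta\leq N$. Let $v_k$ be the vector with
entries $\Delta$ on $[k]$ and $\delta$ elsewhere. Let $w_{k,j}$ have entries
$r-j$ on $[k]$ and $-j$ elsewhere. Then
$w_{k,j}(S)=r(|S\cap[k]|-j)$, so $h(w_{k,j})=rE_j(n,k)$. Thus $I(k,j)$ is the
inequality $\ip{w_{k,j}}{v_k}\leq h(w_{k,j})$.

\begin{lemma}\label{two}
$v_k\in\DS$ if and only if $I(k,j)$ holds for $1\leq j\leq r-1$.
\end{lemma}
\pf Necessity has just been observed. By Lemma \ref{runs}, for sufficiency we
need only test vectors $w$ equal to $p$ on $[k]$ and to $q$ elsewhere, with
$p\geq q$. A set with $i$ elements in $[k]$ has weight $ip+(r-i)q$. So, as a
function of $(p,q)$, $h(w)$ is linear on each sector between consecutive rays
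in the list
$$(1,1),\;(r,0),\;(r-1,-1),\;\ldots,\;(1,-(r-1)),\;(0,-r),\;(-1,-1).$$
It is enough to test these rays. For the first two, $w\geq 0$ and
$h(w)=N\,w([n])\geq\ip{w}{v_k}$. For the last two, $w\leq 0$ and
$h(w)=0\geq\ip{w}{v_k}$. The others give the inequalities $I(k,j)$. $\Box$

\vskip 1ex
Although $\DS$ contains admissible points that are not $r$-graphical, none of
them lies on a segment $[v_s,v_{s+1}]$.

\begin{lemma}\label{round}
Let $d$ be an admissible sequence consisting of $s$ entries $\Delta$, then one
entry $e$, then $n-s-1$ entries $\delta$. If $d\in\DS$, then $d$ is
$r$-graphical.
\end{lemma}
\pf Write $d=\sum_Sy_S\chi_S$ with $0\leq y_S\leq 1$, and put $m=d([n])/r$.
Let $\cF_1$ be the family of $r$-sets containing $s+1$, and $\cF_0$ the family
of the other $r$-sets. The sums of $y$ over $\cF_1$ and $\cF_0$ are the
integers $e$ and $m-e$. Therefore $y$ is a convex combination of
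characteristic vectors of $r$-graphs with $e$ edges in $\cF_1$ and $m-e$ edges
in $\cF_0$. Call these $r$-graphs {\em eligible}. It follows that $s\Delta$
lies between the least and the greatest value of
$$f(H)=d_H([s])=\sum_{S\in H}|S\cap[s]|$$
on eligible $r$-graphs.

Suppose $H$ is eligible and $f(H)$ is not the greatest value. Then one of the
families $\cF_i$ contains sets $S\in H$ and $S'\notin H$ with
$|S\cap[s]|<|S'\cap[s]|$. The intersection sizes occurring in $\cF_i$ form an
interval of integers. So we can pass from $S$ to $S'$ within $\cF_i$, raising
the intersection size by one at each step. Some step leads from an edge of $H$
to a non-edge, and exchanging these two sets raises $f$ by exactly one.

Hence $f$ takes every integer value between its extremes, and some eligible
$H$ has $f(H)=s\Delta$. The block average of $d_H$ over $[s]$, $\{s+1\}$ and
the remaining vertices is $d$. By (\ref{avg}) and Lemma \ref{transfer}, $d$ is
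$r$-graphical. $\Box$

\begin{lemma}\label{extreme}
Let $d\in[\delta,\Delta]^n$ be admissible. Choose $0\leq s\leq n-1$ so that
$d([n])$ lies between $v_s([n])$ and $v_{s+1}([n])$. If $I(s,j)$ and
$I(s+1,j)$ hold for all $j$, then $d$ is $r$-graphical.
\end{lemma}
\pf Let $d^*$ be the point of the segment $[v_s,v_{s+1}]$ with the same sum as
$d$. It is admissible, it lies in $\DS$ by Lemma \ref{two}, and so it is
$r$-graphical by Lemma \ref{round}. Its first $s$ entries are as large as the
box allows, and its last $n-s-1$ entries are as small as the box allows. Thus
$d^*\succeq d$, and Lemma \ref{transfer} applies. $\Box$

\vskip 1ex
\pf (of Theorem \ref{box}) The vertices of the box are the permutations of
$v_0,\ldots,v_n$, so (i) follows from Lemma \ref{two}. The first assertion of
(ii) follows from Lemma \ref{extreme}. If $r$ divides $\delta$ and $\Delta$,
every $v_k$ is admissible, and Lemma \ref{two} gives the converse. $\Box$

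\section{The threshold $\Gamma_r$}

In Sections 4--6 we fix $0<c<1$ and put
$$\alpha_j=T_j^{-1}(c),\qquad \gamma_j=T_{j+1}(\alpha_j),\qquad
\Gamma=\max_{1\leq j\leq r-1}\gamma_j .$$
Let $Y$ and $Y'$ be binomial random variables with success probability
$\alpha$, having $r$ and $r-1$ trials respectively. Conditioning on the last
trial gives
\begin{equation}\label{last}
T_j(\alpha)=\Pr(Y'\geq j)+\alpha\Pr(Y'=j-1).
\end{equation}
For $1\leq j\leq r-1$ define
$$g_j(\alpha)=\EX(Y-j)_+,\qquad
\ell_j(\alpha)=(r-j)\alpha c-j(1-\alpha)\gamma_j .$$

\begin{lemma}\label{tangent}
The line $\ell_j$ is tangent to $g_j$ at $\alpha_j$. There is a constant
$\kappa>0$ such that $g_j(\alpha)\geq\ell_j(\alpha)+\kappa(\alpha-\alpha_j)^2$
for all $0\leq\alpha\leq 1$.
\end{lemma}
\pf Put $\mu=\Pr(Y'\geq j)$ and $p_i=\Pr(Y'=i)$. By (\ref{last}),
$T_j=\mu+\alpha p_{j-1}$ and $T_{j+1}=\mu-(1-\alpha)p_j$. Since
$(r-j)\alpha p_{j-1}=j(1-\alpha)p_j$, we get $(r-j)T_j+jT_{j+1}=r\mu$.

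Differentiating the binomial expectation gives $g_j'=r\mu$. Also
$\EX(Y\,1_{Y>j})=r\alpha\mu$, so $g_j=r\alpha\mu-jT_{j+1}$. Therefore
$$g_j=(r-j)\alpha T_j-j(1-\alpha)T_{j+1},\qquad g_j'=(r-j)T_j+jT_{j+1}.$$
At $\alpha=\alpha_j$ these are the value and the slope of $\ell_j$. Finally,
$g_j''=r\mu'>0$ on $(0,1)$. So $(g_j-\ell_j)/(\alpha-\alpha_j)^2$ extends to a
continuous positive function on $[0,1]$. $\Box$

\begin{lemma}\label{couple}
With $\alpha=k/n$,
$$\left|\frac{rE_j(n,k)}{nN}-g_j(\alpha)\right|\leq
\frac{r(r-1)\alpha(1-\alpha)}{n-1}.$$
\end{lemma}
\pf We use the standard coupling of sampling with and without replacement. Let
$U_1,\ldots,U_r$ be distinct, uniformly random elements of $[n]$, and let $X$
count those in $[k]$. Since $nN=r\binom nr$, the first term equals
$\EX(X-j)_+$.

Define $V_1,\ldots,V_r$ in order, using randomness independent of the $U_i$.
If $t$ of the indices before $i$ are fresh, then with probability $t/n$ let
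$V_i=U_l$ for a uniformly chosen fresh index $l<i$. Otherwise call $i$ fresh
and let $V_i=U_i$. The $V_i$ are independent and uniform, so the number of
them in $[k]$ may be taken as $Y$. Index $i$ fails to be fresh with
probability at most $(i-1)/n$. In that event, exactly one of $U_i,V_i$ lies in
$[k]$ with probability $2k(n-k)/(n(n-1))$. Summing over $i$ bounds $\EX|X-Y|$
by the right hand side. $\Box$

\vskip 1ex
Together, the two lemmas bound the slack in $I(k,j)$. With $\alpha=k/n$,
\begin{align}
\frac{rE_j(n,k)-(r-j)k\Delta+j(n-k)\delta}{nN}\;\geq\;&
\kappa(\alpha-\alpha_j)^2+(r-j)\alpha\Bigl(c-\frac{\Delta}{N}\Bigr)
\nonumber\\
&+j(1-\alpha)\Bigl(\frac{\delta}{N}-\gamma_j\Bigr)
-\frac{r(r-1)\alpha(1-\alpha)}{n-1}.\label{slack}
\end{align}

\pf (of Theorem \ref{window}(i)) Let $\delta$ and $\Delta$ be the least and
the greatest entry of the sequence. The first two terms on the right of
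(\ref{slack}) are nonnegative, and the third is at least
$(1-\alpha)r(r-1)/(n-1)$. So every $I(k,j)$ holds, and Theorem \ref{box}
applies. $\Box$

\vskip 1ex
\pf (of Corollary \ref{width}) We have $c-\gamma_j=\Pr(Y=j)$, where $Y$ has
parameter $\alpha_j$, so that $\Pr(Y\geq j)=c$. Take any choice of $j=j(r)$,
and let $\sigma^2=r\alpha_j(1-\alpha_j)\leq r/4$.

Along a subsequence on which $\sigma\to\infty$, the central limit theorem
gives $(j-r\alpha_j)/\sigma\to-\Phi^{-1}(c)$. The local limit theorem then
gives
$$\Pr(Y=j)=\bigl(\varphi(\Phi^{-1}(c))+o(1)\bigr)/\sigma .$$
If $\sigma$ stays bounded, then along a further subsequence $Y$ or $r-Y$ tends
to a Poisson variable. Since $0<c<1$, its mean is positive and $j$
(respectively $r-j$) stays bounded. So $\Pr(Y=j)$ is bounded away from zero.
This proves the lower bound on $c-\Gamma_r(c)=\min_j(c-\gamma_j)$.

For $j=\lfloor r/2\rfloor$, Chebyshev's inequality forces $\alpha_j\to 1/2$.
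Then $\sigma\sim\sqrt r/2$, and the bound is attained. $\Box$

\section{Below the threshold}

We reduce from {\em numerical three-dimensional matching}, which is
NP-complete ({\bf\cite{gj}}, problem SP16). An instance consists of disjoint
sets $G_1,G_2,G_3$ with $q$ elements each, and positive integer sizes $s(u)$
with total $qW$. One asks for a partition into $q$ triples, each meeting every
$G_l$ and having total size $W$.

Let $r\geq 3$. Add classes $G_4,\ldots,G_r$, each with $q$ elements of size
zero, and let $G$ be the union of all $r$ classes. Identify $[n]$ with a
disjoint union $A\cup G\cup B$, where $|A|=k\geq r$ and $|B|\geq r$. Fix
$1\leq j\leq r-1$, and let $\cF$ be the family of $r$-sets with $j$ vertices
in $A$ and $r-j$ vertices in $B$.

We now assign weights. Put $b(u)=s(u)-W$ on $G_1$, and $b(u)=s(u)$ on the
other classes. Put $o_l=(r+1)^l$ for $2\leq l\leq r$, and
$o_1=-(o_2+\cdots+o_r)$. With $Q=1+r\max|b(u)|$, let
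$$w_u=Qo_l+b(u)\qquad(u\in G_l).$$
Note that $w(G)=0$. With $M=1+r\max_{u\in G}|w_u|$, give weight $M(r-j)$ to
the vertices of $A$ and weight $-Mj$ to those of $B$. Let $\cP$ be the family
of $r$-sets of positive weight.

Choose an integer $0\leq f\leq|\cF|$. There is a family $\cQ\subseteq\cF$ of
$f$ sets whose degrees differ by at most one within $A$, and by at most one
within $B$. Indeed, take any $f$ sets of $\cF$ and apply Lemma \ref{transfer}
with $X=A$ and then with $X=B$. We can write down such a degree sequence
$d_{\cQ}$ without constructing $\cQ$. So
$$d=d_{\cP}+d_{\cQ}+\chi_G$$
can be computed in time polynomial in $n$ and the size of the instance.

\begin{lemma}\label{gadget}
(i) $d$ is $r$-graphical if and only if the matching instance has a solution.

\noi (ii) Every entry of $d$ lies between $\min_{u\in B}d_u$ and
$1+\max_{u\in A}d_u$.
\end{lemma}
\pf (i) Let $S$ be an $r$-set and $n_l=|S\cap G_l|$. Then
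$$w(S)=M\bigl((r-j)|S\cap A|-j|S\cap B|\bigr)
+Q\sum_{l\geq 2}(n_l-n_1)o_l+b(S\cap G).$$
By the choice of $M$ and $Q$, this is zero only if all three terms are zero.
As $|n_l-n_1|\leq r$, the middle term is zero only if all the $n_l$ are equal,
and then they are all $0$ or all $1$. So the sets of weight zero are the
members of $\cF$, together with the transversals of $G_1,\ldots,G_r$ of total
size $W$.

A solution of the instance extends to a partition of $G$ into such
transversals. Adding these to $\cP\cup\cQ$ realizes $d$. Conversely, suppose
$d_H=d$. Since $\ip{w}{d}=h(w)+w(G)=h(w)$, the $r$-graph $H$ consists of $\cP$
and of sets of weight zero. Each vertex of $G$ lies in exactly one of the
latter. They therefore contain a partition of $G$ into transversals of size
$W$, which is a solution.

(ii) Suppose $w_u>w_v$. If an edge of $\cP\cup\cQ$ contains $v$ but not $u$,
replacing $v$ by $u$ gives a set of $\cP$. So $u$ has at least the degree of
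$v$ in $\cP\cup\cQ$. It remains to note that the weights on $A$ exceed those
on $G$, which exceed those on $B$. $\Box$

\vskip 1ex
\pf (of Theorem \ref{window}(iii)) Choose $j$ with $\gamma_j=\Gamma$. Take $n$
large, but bounded by a polynomial in $q$, with $|G|\leq n^{\varepsilon/2}$.
Let $k^*$ be the largest integer with $T_j(k^*/n)\leq c$. For a constant
integer $K$ to be chosen, put
$$k=k^*-K|G|,\qquad \alpha=k/n,\qquad f=\lfloor\alpha|\cF|\rfloor .$$
A vertex outside $G$ lies in $O(|G|n^{r-2})$ sets that meet $G$. The sets of
$\cP$ that avoid $G$ are those with more than $j$ vertices in $A$. Hence, by
(\ref{last}),
\begin{align*}
d_u/N&=\Pr(Y'\geq j)+\alpha\Pr(Y'=j-1)+O(|G|/n)\\
&=T_j(\alpha)+O(|G|/n)\qquad(u\in A),\\
d_u/N&=\Pr(Y'\geq j+1)+\alpha\Pr(Y'=j)+O(|G|/n)\\
&=T_{j+1}(\alpha)+O(|G|/n)\qquad(u\in B),
\end{align*}
with implied constants independent of $K$. Since $T_j'(\alpha_j)>0$, we can
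fix $K$ so that $d_u+1\leq cN$ on $A$. On $B$ we then have
$$d_u/N\geq\Gamma-O(|G|/n)\geq\Gamma-n^{\varepsilon-1}.$$
By Lemma \ref{gadget}, $d$ lies in the required box, and it is $r$-graphical
exactly when the instance has a solution. $\Box$

\section{At the threshold}

In this section we prove Theorem \ref{window}(ii). Fix $C\geq 0$. Let $d$ be
admissible and weakly decreasing, with
\begin{equation}\label{promise}
\Delta=d_1\leq cN,\qquad \delta=d_n\geq(\Gamma-C/n)N .
\end{equation}
All constants below depend only on $r$, $c$ and $C$, and the terms $o(1)$ tend
to zero uniformly as $n\to\infty$.

Let $s$ be as in Lemma \ref{extreme}. That lemma settles the problem unless
$I(k,j)$ fails for some $k\in\{s,s+1\}$ and some $j$. Suppose it does, and fix
such a pair $(k,j)$. Then the left side of (\ref{slack}) is negative, while by
(\ref{promise}) each term on the right is at least $-O(1/n)$. So each of those
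terms is $O(1/n)$, and
\begin{equation}\label{limits}
k/n=\alpha_j+o(1),\qquad \Delta/N=c+o(1),\qquad \delta/N=\gamma_j+o(1).
\end{equation}
Moreover
\begin{equation}\label{sum}
|d([n])-v_k([n])|\leq N .
\end{equation}
Put $m=d([n])/r$. By (\ref{limits}) and (\ref{sum}),
\begin{equation}\label{edges}
m=\bigl(\gamma_j+\alpha_j(c-\gamma_j)+o(1)\bigr)\binom nr .
\end{equation}
The proportion of $r$-sets with more than $j$ vertices in $[k]$ is
$\gamma_j+o(1)$, and the proportion with exactly $j$ is $c-\gamma_j+o(1)$.
Thus $m$ counts all sets of the first kind and a fraction $\alpha_j+o(1)$ of
the sets of the second kind. Both lemmas below depend on this fraction being
bounded away from $0$ and $1$.

We measure the distance from $d$ to $v_k$ by
$$D=\sum_{i\leq k}(\Delta-d_i).$$
By (\ref{sum}), $\sum_{i>k}(d_i-\delta)\leq D+N$.

\begin{lemma}\label{far}
There is a constant $K$ such that, for large $n$, the sequence $d$ is
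$r$-graphical whenever $D\geq KN$.
\end{lemma}
\pf We construct an $r$-graph whose degree sequence majorizes $d$. It has a
bounded number of vertices of intermediate degree, which make up for the
failure of $I(k,j)$.

Let $Y'$ have parameter $\alpha_j$, and put $\mu=\Pr(Y'\geq j)$ and
$$\tau=\EX\bigl(r(Y'-j)+j\bigr)_+-(r-1)g_j(\alpha_j).$$
The first term equals $r\,\EX(Y'-j)_++j\mu$, and
$g_j(\alpha_j)=\EX(Y'-j)_++\alpha_j\mu$. Hence
$$\tau=\EX\bigl((Y'-\EX Y')\,1_{Y'\geq j}\bigr)>0 .$$
Choose a constant integer $L$ with $L\tau\geq r^2+rC+r+1$, for each of the
possible values of $j$.

By (\ref{limits}), $\Delta-\delta$ lies between a fixed positive multiple of
$N$ and $N$. So by (\ref{sum}) there are a constant $K_0$ and an integer $k'$,
with $|k'-k|\leq K_0$, such that
\begin{equation}\label{choice}
\bigl|\,d([n])-k'\Delta-(n-k'-L)\delta-L\mu N\,\bigr|\leq N/2 .
\end{equation}
Let $A=[k']$, let $R$ consist of the next $L$ vertices, and let $B$ consist of
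the rest. Let $w$ take the values $r-j$, $0$, $-j$ on $A$, $R$, $B$
respectively. Let $H$ consist of all sets of positive weight, together with
enough sets having $j$ vertices in $A$ and $r-j$ in $B$ to make $m$ edges in
all. By (\ref{edges}), this is possible for large $n$.

We first estimate $h(w)$. Put $n'=n-L$, $N'=\binom{n'-1}{r-1}$ and
$\alpha'=k'/n'$. By Lemmas \ref{tangent} and \ref{couple}, the sets avoiding
$R$ contribute
$$rE_j(n',k')\geq n'N'\ell_j(\alpha')-r^2N .$$
A set with one vertex in $R$ and $i$ vertices in $A$ has weight $r(i-j)+j$.
These sets contribute $\bigl(L\,\EX(r(Y'-j)+j)_++o(1)\bigr)N$. On the other
hand, (\ref{promise}) gives
$$(r-j)|A|\Delta-j|B|\delta\leq n'N\ell_j(\alpha')+rCN .$$
Now $n'(N-N')=((r-1)L+o(1))N$ and $\ell_j(\alpha')=g_j(\alpha_j)+o(1)$.
Therefore, for large $n$,
\begin{equation}\label{gain}
h(w)-(r-j)|A|\Delta+j|B|\delta\;\geq\;(L\tau-r^2-rC-o(1))N\;\geq\;rN .
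\end{equation}

Put $x=d_H(A)-|A|\Delta$ and $y=|B|\delta-d_H(B)$. Since $\ip{w}{d_H}=h(w)$,
inequality (\ref{gain}) says that $(r-j)x+jy\geq rN$. Each vertex of $R$ has
degree $(\mu+o(1))N$ in $H$, so (\ref{choice}) gives $|x-y|\leq N$. It follows
that $x\geq 0$ and $y\geq 0$.

Let $\bar d$ be the block average of $d_H$ over $A$, $R$ and $B$. It has the
same sum as $d$, its entries on $A$ are at least $\Delta$, and its entries on
$B$ are at most $\delta$. So $\bar d([i])\geq d([i])$ for $i\leq k'$ and for
$i\geq k'+L$. Take $K=2K_0+L$. For $k'<i<k'+L$ we have
$$d([i])\leq k\Delta-D+(K_0+L)N\leq k'\Delta-D+KN\leq k'\Delta
\leq\bar d([i]).$$
Thus $d_H\succeq\bar d\succeq d$, and Lemma \ref{transfer} applies. $\Box$

\vskip 1ex
When $D$ is small, almost all entries of $d$ are close to $\Delta$ or to
$\delta$. We show that only their sums matter. For a constant $\eta>0$ define
\begin{equation}\label{blocks}
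\begin{array}{c}
A=\{i\leq k:\ d_i\geq\Delta-\eta N\},\qquad
B=\{i>k:\ d_i\leq\delta+\eta N\},\\[1ex]
R=[n]\setminus(A\cup B).
\end{array}
\end{equation}
If $D<KN$, then $|R|\leq(2K+1)/\eta$.

\begin{lemma}\label{near}
There is a constant $\eta>0$ such that the following holds for large $n$.
Suppose $D<KN$. Then $d$ is $r$-graphical if and only if some $r$-graph $H$
satisfies
\begin{equation}\label{sums}
d_H(A)=d(A),\qquad d_H(B)=d(B),\qquad d_H|_R=d|_R .
\end{equation}
\end{lemma}
\pf A realization of $d$ satisfies (\ref{sums}). Conversely, let $H$ satisfy
(\ref{sums}). It has $m$ edges. The vector $w=w_{k,j}$ is constant on $A$ and
on $B$, and $I(k,j)$ fails, so
$$\ip{w}{d_H}=\ip{w}{d}=\ip{w}{v_k}-O(N)\geq h(w)-O(N).$$
Every nonzero weight $w(S)$ has absolute value at least $r$. Hence $H$ omits
$O(N)$ sets of positive weight and contains $O(N)$ sets of negative weight.
Only $O(N)$ sets meet $R$. Let $\cF$ be the family of sets with $j$ vertices
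in $A$ and $r-j$ in $B$, and let $f=|H\cap\cF|$. By (\ref{edges}) we conclude
that $f=(\alpha_j+o(1))|\cF|$.

We shall rebuild $H\cap\cF$ so as to spread out the degrees within $A$ and
within $B$. Put $H_0=H\setminus\cF$. Let $A_1$ consist of
$\lfloor|A|/2\rfloor$ vertices of $A$ of largest degree in $H_0$, and define
$B_1\subseteq B$ in the same way. Divide $\cF$ into classes according to the
pair $(|S\cap A_1|,|S\cap B_1|)$. For large $n$, each class has at least
$\beta nN$ members, where $\beta>0$ depends only on $r$ and $c$.

Allot to each class its proportional share of $f$, rounding the shares up or
down so that they still add up to $f$. Then move $\lceil 2\eta nN\rceil$ units
from the class $(0,0)$ to the class $(j,r-j)$. Since $f/|\cF|$ is bounded away
from $0$ and $1$, the allotments remain feasible if $\eta$ is small enough in
terms of $r$ and $c$. This fixes $\eta$. Let $\cQ\subseteq\cF$ contain the
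allotted number of sets from each class. The rounding changes degree sums by
$O(1)$, so
$$d_{\cQ}(A_1)\geq\frac{|A_1|}{|A|}\,jf+\eta nN,\qquad
d_{\cQ}(B_1)\geq\frac{|B_1|}{|B|}\,(r-j)f+\eta nN .$$

The $r$-graph $H_1=H_0\cup\cQ$ still satisfies (\ref{sums}). Let
$a=d(A)/|A|$. By the choice of $A_1$, we have
$d_{H_1}(A_1)\geq|A_1|a+\eta nN$. So the average of $d_{H_1}$ is at least
$a+\eta N$ on $A_1$, and at most $a-\eta N$ on $A\setminus A_1$. The entries
of $d|_A$ have mean $a$ and lie within $\eta N$ of it. Therefore this block
average majorizes $d|_A$, and by (\ref{avg}) so does $d_{H_1}|_A$. In the same
way $d_{H_1}|_B\succeq d|_B$. Applying Lemma \ref{transfer} on $A$ and then on
$B$ yields a realization of $d$. $\Box$

\vskip 1ex
We may take $K$ and $\eta$ to be rational. Let $n_0$ be a constant beyond
which both lemmas hold.

\vskip 1ex
\noi{\bf Algorithm 1}\\
{\em Input}: An admissible, weakly decreasing $d$ of length $n\geq n_0$ that
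satisfies (\ref{promise}).\\
{\em Output}: Whether $d$ is $r$-graphical.\\
{\em Method}:\\
1. Compute $s$ as in Lemma \ref{extreme}.\\
2. {\bf if} $I(s,j)$ and $I(s+1,j)$ hold for all $j$ {\bf then return} yes.\\
3. Choose $k\in\{s,s+1\}$ and $j$ such that $I(k,j)$ fails, and compute $D$.\\
4. {\bf if} $D\geq KN$ {\bf then return} yes.\\
5. Form the blocks $A,B,R$ of (\ref{blocks}).\\
6. {\bf if} some $r$-graph satisfies (\ref{sums}) {\bf then return} yes
{\bf else return} no.

\vskip 1ex
\pf (of Theorem \ref{window}(ii)) Sequences that are not admissible are
rejected at once, and those of length less than $n_0$ are decided by
exhaustion. The others are sorted and given to Algorithm 1. Its answers in
steps 2, 4 and 6 are justified by Lemmas \ref{extreme}, \ref{far} and
\ref{near} respectively.

Only step 6 needs a comment on running time. Define the type of an $r$-set $S$
to be the pair $(S\cap R,|S\cap A|)$. Since $|R|$ is bounded, so is the number
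of types. Condition (\ref{sums}) depends only on the number of edges of each
type. This number can be any integer from zero to the number of sets of that
type, which is at most $n^r$. So all possibilities can be examined in
polynomial time. $\Box$

\section{Sparse boxes}

\pf (of Theorem \ref{sparse}) Put $k_0=((r-1)!\,n^a/r)^{1/(r-1)}$, so that
$\delta^*=k_0n^a/(rn)$. The hypothesis on $a$ gives $k_0\to\infty$,
$k_0=o(n)$ and $\delta^*\to\infty$.

First let $\Delta\leq n^a$ and $\delta\geq(1+\varepsilon)\delta^*$. We verify
$I(k,j)$ for large $n$. We may assume $k\geq 1$. Since
$$rE_j(n,k)\geq(r-j)\,k\binom{k-1}{r-1},$$
the inequality holds unless $\binom{k-1}{r-1}<n^a$. So we may also assume
$k=O(k_0)$, and then $n-k\sim n$. There are three cases.

\noi (a) $j=r-1$: The function $kn^a-k^r/(r-1)!$ is greatest at $k=k_0$, where
its value is $(1-1/r)k_0n^a=(r-1)n\delta^*$. Replacing $k^r/(r-1)!$ by
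$rE_{r-1}(n,k)=k\binom{k-1}{r-1}$ changes it by $O(n^a)=o(n\delta^*)$. Hence
$k\Delta-rE_{r-1}(n,k)\leq(r-1)(n-k)\delta$.

\noi (b) $j\leq r-2$ and $k\leq k_0/r^2$: Here
$(r-j)k\Delta\leq(1-1/r)n\delta^*\leq j(n-k)\delta$.

\noi (c) $j\leq r-2$ and $k>k_0/r^2$: Here
$E_j(n,k)\geq\binom{k}{r-1}(n-k)=\Omega(n^{a+1})$, while
$k\Delta=o(n^{a+1})$.

Theorem \ref{box} now gives the first assertion.

For the second, use the construction of Section 5 with $j=r-1$. Take $n$
large, but bounded by a polynomial in $q$, with $|G|\leq\sqrt{k_0}$. We may
assume that $\varepsilon$ is rational. Choose integers
$$k=(1+o(1))k_0,\qquad f=(1-\varepsilon/2+o(1))\,k_0n^a/r .$$
Then $f\leq|\cF|$, because $|\cF|\sim n^{a+1}/r$. When $j=r-1$, no set of
positive weight meets $B$. So for $u\in A$,
$$d_u\leq\binom{k+|G|}{r-1}+\frac{(r-1)f}{k}+1
=\Bigl(\frac1r+\frac{r-1}{r}\Bigl(1-\frac{\varepsilon}{2}\Bigr)+o(1)\Bigr)n^a
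\leq n^a-1 .$$
For $u\in B$ we have $d_u\geq f/n-1\geq(1-\varepsilon)\delta^*$. By Lemma
\ref{gadget}, $d$ is an instance of $\HDS((1-\varepsilon)\delta^*,n^a)$ with
the same answer as the matching instance. $\Box$

\end{document}
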